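\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sub}{\subseteq}

\title{Online Card Games with Arbitrary Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that one player deals out a deck in an order of their choosing, while a second player tries to name each card just before it is shown. Spiro proved that a greedy strategy is optimal for the dealer, and found the leading order of the optimal score for decks with $m$ copies of $n$ card types when $m$ is fixed.

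We extend this to every deck and every payoff matrix. We give a formula in independent gamma variables which equals the value of the game up to an additive constant that does not depend on the deck. The formula is exact for all decks if and only if the dealer has an optimal strategy which ignores multiplicities, and we characterize the matrices for which this happens. For the original game this yields the exact value, the optimal strategies of both players, the variance of the score, and second order asymptotics which are uniform in $m$. It also settles a problem of Janson on semi-restricted Rock, Paper, Scissors.
\end{abstract}

\section{Introduction}
Consider a game between two players, Guesser and Shuffler, who share a deck with $d_j$ cards of type $j$ for each $j\in[n]$. In every round Shuffler picks one of the remaining cards, and at the same moment Guesser names a type. The card is shown and removed, and play goes on until no cards are left.

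This is the \textit{Guesser-Shuffler game} of Spiro~\cite{S}, an adversarial form of the complete feedback model studied in \cite{DG,DGHS}. We identify the deck with the vector $d=(d_1,\ldots,d_n)$, and we write $\supp(d)=\{j:d_j>0\}$, $|d|=\sum d_j$ and $\one=(1,\ldots,1)$. Let $f(d)$ be the expected number of correct guesses under optimal play when Guesser wants this number to be large and Shuffler wants it to be small. Let $F(d)$ be the same quantity when these aims are reversed. The \textit{greedy strategy} has Shuffler pick a uniformly random element of $\supp(d)$. The main results of \cite{S} are as follows.

\begin{thm}[\cite{S}]\label{thm:old}
The greedy strategy is optimal for Shuffler in both versions of the game, and in the first version no other strategy is optimal. If $m$ is fixed and $n\to\infty$, then
\[f(m\one)\sim\log n,\qquad F(m\one)\sim\Gamma\left(1+\frac1m\right)(m!)^{1/m}n^{-1/m}.\]
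\end{thm}

Later work changed the way in which a round is scored. Spiro, Surya, and Zeng~\cite{SSZ} showed that when each round is a game of Rock, Paper, Scissors, Shuffler again has an optimal strategy which is \textit{oblivious}, meaning that it depends only on $\supp(d)$. They also showed that this fails for the games given by almost all Eulerian tournaments. For the game given by any digraph they found the value up to an error of $O(|d|^{2/3})$, and up to $O(\sqrt m)$ when $d=m\one$. Janson~\cite{J} then proved that the value for Rock, Paper, Scissors with $d=m\one$ is asymptotic to $\sqrt{27m/4\pi}$. Both \cite{S} and \cite{J} leave Guesser's optimal strategy undetermined and expect it to be complicated.

In this paper we treat all scoring rules at once. Let $A$ be a real matrix with $n$ columns and with rows $a_1,\ldots,a_r$. In each round of the \textit{$A$-game}, Guesser picks a row $g$ while Shuffler picks a card of some type $j$ from the deck, and Guesser is paid $a_{g,j}$. Guesser maximizes the expected total payoff, Shuffler minimizes it, and we denote the value by $V_A(d)$. Thus $f=V_I$ and $F=-V_{-I}$, where $I$ is the identity matrix. Our results rest on the following definition.

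\begin{defn}
Given a deck $d$, let $X(d)=(X_1,\ldots,X_n)$ have independent coordinates, with $X_j$ a sum of $d_j$ independent exponential variables of mean $1$. Put
\[h(x)=\max_g\, a_g\cdot x,\qquad \Phi_A(d)=\E[h(X(d))].\]
Under the \textit{gamma strategy}, whenever the remaining deck is $d$, Guesser draws a fresh sample of $X(d)$ and picks the first row $g$ which maximizes $a_g\cdot X(d)$.
\end{defn}

Our first result determines the value of every such game up to a bounded error.

\begin{thm}\label{thm:main}
For every matrix $A$ there is a constant $K$ such that all decks $d$ satisfy
\[\Phi_A(d)\le V_A(d)\le\Phi_A(d)+K.\]
Moreover, the gamma strategy earns exactly $\Phi_A(d)$ in expectation against every Shuffler strategy.
\end{thm}

The error need not tend to $0$. If $A$ has rows $(3,0),(2,2),(0,3)$, then $\Phi_A(m,m)=4m+o(1)$, while Guesser earns $4m+1$ by playing the middle row in all rounds but the last. Theorem~\ref{thm:main} can also be put in Gaussian form.

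\begin{cor}\label{cor:gauss}
Let $Z=(Z_1,\ldots,Z_n)$ be a standard normal vector. For all decks $d$,
\[V_A(d)=\E\big[h\big(d_1+\sqrt{d_1}Z_1,\ldots,d_n+\sqrt{d_n}Z_n\big)\big]+O_A(1).\]
In particular, if $\sigma$ is the largest row sum of $A$ and $B$ is the set of rows with this sum, then
\[V_A(m\one)=\sigma m+\E\big[\max_{g\in B}a_g\cdot Z\big]\sqrt m+O_A(1).\]
\end{cor}

This replaces the error terms of \cite{SSZ} and \cite{J} by $O(1)$. The coefficient of $\sqrt m$ is positive as soon as $B$ contains two distinct rows. Hence the value is of order $\sqrt m$ for every Eulerian digraph with at least one arc, which was proved in \cite{SSZ} under a spectral hypothesis.

We next determine exactly how far the optimality statement of Theorem~\ref{thm:old} extends. For nonempty $S\sub[n]$, let $\Delta(S)$ be the set of probability vectors which vanish outside $S$. We call a row $g$ \textit{essential} for $S$ if there is an $x\ge0$ with $\supp(x)=S$ such that $g$ maximizes $a_g\cdot x$ and all maximizing rows agree on the columns in $S$. We call $p\in\Delta(S)$ \textit{balanced} for $S$ if $a_g\cdot p$ is the same for all rows $g$ which are essential for $S$. Both notions can be tested by linear programming.

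\begin{thm}\label{thm:exact}
The following are equivalent for a matrix $A$.
\begin{itemize}
\item[(a)] Shuffler has an oblivious optimal strategy in the $A$-game.
\item[(b)] $V_A(d)=\Phi_A(d)$ for all decks $d$.
\item[(c)] Every nonempty $S\sub[n]$ has a balanced vector.
\end{itemize}
If these hold, then the gamma strategy is optimal for Guesser, and a Shuffler strategy is optimal if and only if at every deck $d\neq0$ it uses a vector which is balanced for $\supp(d)$.
\end{thm}

We give two infinite families of examples. The first shows that the greedy strategy of Theorem~\ref{thm:old}, like the classical greedy algorithm, characterizes matroids. The second consists of the usual extensions of Rock, Paper, Scissors to any odd number of moves.

\begin{cor}\label{cor:examples}
\begin{itemize}
\item[(i)] Let $\mathcal I$ be a nonempty family of subsets of $[n]$ which is closed under taking subsets. Suppose Guesser names a member of $\mathcal I$ each round and earns a point if it contains the type of the card. Then the greedy strategy is optimal if and only if $\mathcal I$ is the family of independent sets of a matroid.
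\item[(ii)] Let the rows and columns of $A$ be indexed by $\mathbb Z_{2k+1}$, with $a_{i,i}=0$ and $a_{i,i+\ell}=1=-a_{i+\ell,i}$ for $1\le\ell\le k$. Then Shuffler has an oblivious optimal strategy, and $V_A=\Phi_A$.
\end{itemize}
\end{cor}

For instance, the greedy strategy stays optimal if Guesser may name $\ell$ types per round, and the value is then the expected sum of the $\ell$ largest $X_j$. For the original game we obtain the following strengthening of Theorem~\ref{thm:old}, in which $\gamma$ is Euler's constant.

\begin{thm}\label{thm:cards}
For every deck $d$ we have
\begin{equation}f(d)=\E[\max_jX_j],\qquad F(d)=\E[\min_jX_j].\label{eq:exact}\end{equation}
The only optimal strategy for a maximizing Guesser is to name $j$ with probability $\Pr[X_j=\max_iX_i]$. As long as every type is present, an optimal minimizing Guesser must name $j$ with probability $\Pr[X_j=\min_iX_i]$.

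Let $u_-<m<u_+$ be the two positive solutions of $nu^me^{-u}=(m-1)!\,|u-m|$. As $n\to\infty$ we have, uniformly over all $m\ge1$,
\begin{align}
f(m\one)&=u_++(\gamma+o(1))\frac{u_+}{u_+-m},\label{eq:f}\\
F(m\one)&=\Gamma\left(1+\frac1{m-u_-}\right)u_-+o\left(\frac{u_-}{m-u_-}\right).\label{eq:F}
\end{align}
\end{thm}

For fixed $m$ we have $u_-\sim(m!/n)^{1/m}$, so \eqref{eq:F} recovers the estimate in Theorem~\ref{thm:old}, while \eqref{eq:f} becomes
\[f(m\one)=\log n+(m-1)\log\log n-\log (m-1)!+\gamma+o(1).\]
For fixed $n$, Corollary~\ref{cor:gauss} shows that $f(m\one)$ and $F(m\one)$ equal $m\pm\E[\max_jZ_j]\sqrt m+O_n(1)$. Guesser's strategy also has a simple description. If we view the $X_j$ as arrival times of independent Poisson processes, then a maximizing Guesser is privately simulating a greedy deal of the remaining deck and naming the type of its last card.

Our final result concerns the fluctuations of the score.

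\begin{prop}\label{prop:var}
Suppose that $A$ satisfies the conditions of Theorem~\ref{thm:exact}, that Guesser uses the gamma strategy, and that Shuffler uses an optimal strategy. If $C$ is the total payoff and $Q$ is the sum of the squares of the payoffs in the individual rounds, then
\[\Var(C)=\E[Q]-\Var\big(h(X(d))\big).\]
In particular $\Var(C)=f(d)-\Var(\max_jX_j)$ when $A=I$. For Rock, Paper, Scissors the gamma strategy is Guesser's only optimal strategy, and for $d=m\one$ we have $\Var(C)\sim\frac{27-6\sqrt3}{4\pi}m$.
\end{prop}

Janson~\cite{J} found the limit law of $C/\sqrt m$ in Rock, Paper, Scissors when both players optimize each round separately, and asked whether optimal play has the same limit law. His law has variance $4-\frac{27-6\sqrt3}{4\pi}\approx2.68$. Under optimal play $\E[C]/\sqrt m$ converges, so by Proposition~\ref{prop:var} and Fatou's lemma any limit of $C/\sqrt m$ has variance at most $\frac{27-6\sqrt3}{4\pi}\approx1.32$. The answer is therefore no.

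Several of our ideas have precedents in online learning. The closest is the work of Abernethy, Warmuth, and Yellin~\cite{AWY}, who solved a game between a Gambler and a Casino in which the value is a coupon collector expectation and the Gambler's strategy comes from simulating a random walk. Their Gambler is a minimizer, but the same identities govern the case $A=I$. The first formula in \eqref{eq:exact} and the accompanying Guesser strategy should thus be regarded as theirs in substance. Abernethy and Warmuth~\cite{AW} extended this random playout method to a class of games against adversaries with a budget. The gamma strategy is an instance of following the perturbed leader~\cite{H,KV}, and bounding a total loss by a summable series of error probabilities is familiar from online allocation~\cite{AG,VB}. To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:exact}, their corollaries, and Proposition~\ref{prop:var} are new.

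Passing from \eqref{eq:exact} to \eqref{eq:f} and \eqref{eq:F} is a matter of extreme value theory. For fixed $m$ the relevant expansions are in \cite{ER,KN,NS}. For the maximum with $m$ growing, see Castro and Marinho~\cite{CM} and the work of Ivchenko and of Long cited there. We include a short proof which handles both extremes together.

We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:gauss} in Section~\ref{sec:main}, and Theorem~\ref{thm:exact} and Corollary~\ref{cor:examples} in Section~\ref{sec:exact}. Sections~\ref{sec:cards} and~\ref{sec:var} contain the proofs of Theorem~\ref{thm:cards} and Proposition~\ref{prop:var}, and Section~\ref{sec:conc} lists some open questions. None of the proofs rely on Theorem~\ref{thm:old}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We begin with the formal setup. Fix $A$ and drop it from the notation. Let $L=\max|a_{g,j}|$, which we may assume is positive, and let $\del_j$ be the $j$th standard basis vector.

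As in \cite{S,SSZ}, a \textit{Shuffler strategy} assigns a vector $p\in\Delta(\supp(d))$ to each nonzero deck $d$, and a \textit{Guesser strategy} assigns to it a random row. The expected payoff depends on this row only through its mean $b$, which lies in the convex hull of the rows. Backward induction and the minimax theorem give $V(0)=0$ and
\begin{equation}
V(d)=\min_{p\in\Delta(\supp(d))}\Big(h(p)+\sum_jp_jV(d-\del_j)\Big)=\max_b\min_{j\in\supp(d)}\big(b_j+V(d-\del_j)\big).\label{eq:rec}
\end{equation}
The same recursion holds if the players may use the whole history, so allowing this does not change the value. A strategy is \textit{optimal} if it guarantees $V(d)$ from every starting deck $d$. By induction on $|d|$, this holds exactly when it attains the outer minimum or maximum in \eqref{eq:rec} at every deck.

Let $\beta(x)$ be the first row $g$ which maximizes $a_g\cdot x$, and let
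\[q(d)=\E[a_{\beta(X(d))}]\]
be the mean row of the gamma strategy. The reason for using gamma variables is that $q$ is exactly the discrete gradient of $\Phi$.

\begin{lem}\label{lem:grad}
If $j\in\supp(d)$, then $q_j(d)=\Phi(d)-\Phi(d-\del_j)$.
\end{lem}
\begin{proof}
Let $\xi$ be exponential with mean $1$. If $\phi$ is continuous and piecewise polynomial with finitely many pieces, then integration by parts gives
\begin{equation}\E[\phi(\xi)]-\phi(0)=\E[\phi'(\xi)].\label{eq:parts}\end{equation}
Fix $x$ and take $\phi(t)=h(x+t\del_j)$, which is a maximum of finitely many affine functions. Wherever $\phi$ is differentiable, every affine function attaining the maximum has slope $\phi'(t)$. Thus $\phi'(t)=a_{\beta(x+t\del_j),j}$ for all but finitely many $t$. Now average \eqref{eq:parts} over $x=X(d-\del_j)$, taken independent of $\xi$, and use that $X(d-\del_j)+\xi\del_j$ is distributed as $X(d)$.
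\end{proof}

Let $R(d)=V(d)-\Phi(d)$. For $p\in\Delta(\supp(d))$ we define the \textit{excess}
\begin{equation}e(d,p)=h(p)-q(d)\cdot p=\E\big[h(p)-a_{\beta(X(d))}\cdot p\big].\label{eq:excess}\end{equation}
This is what Guesser gains in one round by best responding to $p$ instead of following the gamma strategy. The variable inside the expectation always lies in $[0,2L]$.

\begin{lem}\label{lem:R}
We have $R(0)=0$, and for $d\ne0$,
\[R(d)=\min_{p\in\Delta(\supp(d))}\Big(e(d,p)+\sum_jp_jR(d-\del_j)\Big),\]
with the same minimizers as in \eqref{eq:rec}. In particular $R(d)\ge0$ for all $d$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:grad} we have $V(d-\del_j)=\Phi(d)-q_j(d)+R(d-\del_j)$, and we substitute this into \eqref{eq:rec}. The last claim follows by induction since $e(d,p)\ge0$.
\end{proof}

To bound $R$ from above we need vectors with very small excess. The obvious choice $p=d/|d|$ is not good enough, as its excess can be of order $|d|^{-1/2}$ when two rows are nearly tied. The next lemma lets Shuffler turn all near ties into exact ties.

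\begin{lem}\label{lem:ties}
There is an $\ep>0$, depending only on $A$, with the following property. For every nonempty $S\sub[n]$ and $x\in\Delta(S)$, there is a $p\in\Delta(S)$ such that $a_g\cdot p=h(p)$ for all rows $g$ with $h(x)-a_g\cdot x<\ep$.
\end{lem}
\begin{proof}
For nonempty sets $S\sub[n]$ and $B\sub[r]$, let
\[\mu(S,B)=\min_{p\in\Delta(S)}\max_{g\in B}\big(h(p)-a_g\cdot p\big)\ge0,\]
where the minimum exists by compactness. Let $\ep$ be the least positive number among these finitely many values, or $1$ if none is positive. Given $x\in\Delta(S)$, the set $B=\{g:h(x)-a_g\cdot x<\ep\}$ is nonempty, and taking $p=x$ shows that $\mu(S,B)<\ep$. Hence $\mu(S,B)=0$, and any minimizer $p$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d^t$ be the deck at the start of round $t$ and $j_t$ the type which Shuffler picks in that round. Given the past and $j_t$, the gamma strategy has expected payoff $q_{j_t}(d^t)=\Phi(d^t)-\Phi(d^{t+1})$ in round $t$. These terms sum to $\Phi(d)$ whatever Shuffler does. This proves the last statement and the lower bound.

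For the upper bound, fix a deck $d$ with $|d|=N\ge1$. Apply Lemma~\ref{lem:ties} to $S=\supp(d)$ and $x=d/N$ to obtain $p$, and let $B=\{g:h(d)-a_g\cdot d<\ep N\}$. Writing $X=X(d)$, we see from \eqref{eq:excess} that
\[e(d,p)\le2L\Pr[\beta(X)\notin B].\]
Let $g^*=\beta(d)$. If $\beta(X)=g\notin B$, then $(a_g-a_{g^*})\cdot X\ge0$ and $(a_g-a_{g^*})\cdot d\le-\ep N$, so
\[(a_g-a_{g^*})\cdot(X-d)\ge\ep N.\]
For fixed $g$ the left side has the form $\sum_{i=1}^Nc_i(\xi_i-1)$, where the $\xi_i$ are independent exponentials and $|c_i|\le2L$. Since $\E[(\xi_i-1)^2]=1$ and $\E[(\xi_i-1)^4]=9$, its fourth moment is at most $(2L)^4(9N+3N(N-1))\le9(2L)^4N^2$. Markov's inequality and a union bound over $g$ now give
\[e(d,p)\le K_0N^{-2},\qquad\text{where }K_0=18rL(2L/\ep)^4.\]
By Lemma~\ref{lem:R} and induction on $|d|$, we conclude that $R(d)\le K_0\sum_{N=1}^{|d|}N^{-2}\le2K_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
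We use the mean central limit theorem in the form proved by Goldstein~\cite{G}: if $\zeta_1,\ldots,\zeta_k$ are i.i.d.\ with mean $0$ and variance $1$, then the distribution function of $k^{-1/2}\sum\zeta_i$ is within $L^1$ distance $k^{-1/2}\E|\zeta_1|^3$ of the standard normal one. This distance equals the expected absolute difference under the quantile coupling. As $\E|\xi-1|^3=12/e-2<3$, we can couple $X(d)$ with $Z$ so that $\E|X_j-d_j-\sqrt{d_j}Z_j|\le3$ for all $j$. The first claim follows from Theorem~\ref{thm:main} and the bound $|h(x)-h(y)|\le L\|x-y\|_1$.

For the second claim, choose $\kappa>0$ such that every row outside $B$ has sum at most $\sigma-\kappa$. Then
\[0\le h(m\one+\sqrt mZ)-\sigma m-\sqrt m\max_{g\in B}a_g\cdot Z\le\max\{0,\,2L\sqrt m\|Z\|_1-\kappa m\}\le L^2\|Z\|_1^2/\kappa,\]
and the right side has expectation $O_A(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
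In view of Lemma~\ref{lem:R}, we need to know when the excess vanishes. It turns out that this depends on $d$ only through its support, which explains why Shuffler can afford to ignore multiplicities.

If $g$ is essential for $S$, we call any $x$ as in the definition a \textit{witness} for $g$. The witnesses for $g$ are cut out of $(0,\infty)^S$ by finitely many strict homogeneous linear inequalities, so they form an open cone.

\begin{lem}\label{lem:balanced}
Let $d\ne0$, $S=\supp(d)$ and $p\in\Delta(S)$. Then $e(d,p)=0$ if and only if $p$ is balanced for $S$. In this case $a_{\beta(X(d))}\cdot p=h(p)$ almost surely.
\end{lem}
\begin{proof}
For $x\in(0,\infty)^S$ outside finitely many hyperplanes, rows which differ on $S$ have different values of $a_g\cdot x$, and so $\beta(x)$ is essential. By continuity, it follows that $h(p)$ is the maximum of $a_g\cdot p$ over the essential rows. Thus $p$ is balanced if and only if $a_g\cdot p=h(p)$ for every essential $g$.

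The vector $X(d)$ has a positive density on $(0,\infty)^S$. Hence $\beta(X(d))$ is almost surely essential, and each essential row agrees with $a_{\beta(X(d))}$ on $S$ with positive probability. The result now follows from \eqref{eq:excess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Assume (c). Lemmas~\ref{lem:R} and~\ref{lem:balanced} show by induction on $|d|$ that $R(d)=0$ for all $d$, and that the minimizers in \eqref{eq:rec} are exactly the vectors balanced for $\supp(d)$. This gives (b) and the description of the optimal Shuffler strategies, and choosing one balanced vector for each $S$ gives (a). The gamma strategy is optimal by (b) and Theorem~\ref{thm:main}.

If (b) holds, then Lemma~\ref{lem:R} gives $\min_pe(d,p)=0$ for all $d\ne 0$, and (c) follows from Lemma~\ref{lem:balanced}.

Finally assume (a), and let $p$ be the vector which an oblivious optimal strategy uses on decks with support $S$. Let $g$ be essential for $S$, and choose a witness $x$ with integer entries. Fix a positive integer $t$ and start from the deck $Nx$ with $N>t$. The decks in the first $t$ rounds all have support $S$, so applying Lemma~\ref{lem:R} $t$ times, together with Theorem~\ref{thm:main}, gives
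\[K\ge R(Nx)\ge t\min_ye(Nx-y,p),\]
where $y$ ranges over the finitely many decks with $\supp(y)\sub S$ and $|y|<t$. For each such $y$, the law of large numbers shows that $X(Nx-y)/N\to x$ in probability as $N\to\infty$. Thus $X(Nx-y)$ is a witness for $g$ with probability tending to $1$, and $e(Nx-y,p)\to h(p)-a_g\cdot p$. We conclude that $t(h(p)-a_g\cdot p)\le K$ for all $t$, so $a_g\cdot p=h(p)$. As $g$ was an arbitrary essential row, $p$ is balanced and (c) holds.
\end{proof}

The next lemma will give uniqueness for Guesser.

\begin{lem}\label{lem:unique}
Suppose the conditions of Theorem~\ref{thm:exact} hold and that $S=\supp(d)$ has a balanced vector $p$ which is positive on all of $S$. If an optimal Guesser strategy has mean row $b$ at $d$, then $b_j=q_j(d)$ for all $j\in S$.
\end{lem}
\begin{proof}
Since $V=\Phi$, we get $b_j\ge q_j(d)$ for all $j\in S$ from \eqref{eq:rec} and Lemma~\ref{lem:grad}. On the other hand $b\cdot p\le h(p)=q(d)\cdot p$ by Lemma~\ref{lem:balanced}, so none of these inequalities is strict.
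\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(i) The restrictions of the rows to $S$ are the indicator vectors of those $J\in\mathcal I$ with $J\sub S$. If $J$ is not maximal among these sets, then it is not a maximizer for any $x$ which is positive on $S$. If $J$ is maximal, then the vector equal to $1$ on $J$ and to $1/(n+1)$ on $S\setminus J$ is a witness for it. So the uniform vector on $S$ is balanced exactly when the maximal members of $\mathcal I$ inside $S$ all have the same size. That this holds for all $S$ is a standard definition of a matroid. Since the greedy strategy is oblivious, the claim follows from Theorem~\ref{thm:exact}.

(ii) Fix a nonempty $S\sub\mathbb Z_{2k+1}$ and define a Markov chain on $S$ as follows. From $j$, jump to $j+k$ or $j+k+1$ with equal probability, and then add $1$ as many times as is needed to be in $S$. We claim that any stationary distribution $p$ of this chain is balanced for $S$. Comparing consecutive rows gives
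\begin{equation}a_i-a_{i-1}=2\del_{i+k}-\del_{i-1}-\del_i.\label{eq:rows}\end{equation}
Let $U=\{i:i+k\in S\}$. If $i\notin U$, then $a_i\le a_{i-1}$ on $S$. Iterating, every row is bounded above on $S$ by a row from $U$, and so every essential row agrees on $S$ with a row from $U$. It therefore suffices to show that $a_u\cdot p$ is the same for all $u\in U$, and we may assume $|U|\ge2$.

Let $v,u$ be cyclically consecutive elements of $U$. Summing \eqref{eq:rows} over $i=v+1,\ldots,u$ gives
\[(a_u-a_v)\cdot p=2p_{u+k}-\sum_{i=v+1}^u(p_{i-1}+p_i).\]
A step of the chain ends at $u+k$ exactly when its initial jump lands on $i+k$ for some $i\in\{v+1,\ldots,u\}$. Starting from $p$, the jump lands on $i+k$ with probability $(p_{i-1}+p_i)/2$. Hence the right side is $0$ by stationarity, and Theorem~\ref{thm:exact} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:cards}}\label{sec:cards}
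We start with the exact statements. For $A=I$ the essential rows for $S$ are the $g\in S$, so the uniform vector on $S$ is the only balanced one. For $A=-I$ and $S=[n]$ every row is essential, and again only the uniform vector is balanced. For $A=-I$ and $S\ne[n]$ the essential rows are the $g\notin S$, which vanish on $S$, so every vector is balanced. Theorem~\ref{thm:exact} now gives \eqref{eq:exact}, along with the optimality statement of Theorem~\ref{thm:old}. In both games $|b_j|$ is the probability that Guesser names $j$, so the claims about Guesser follow from Lemma~\ref{lem:unique}.

It remains to estimate the extremes of $X_1,\ldots,X_n$ when $d=m\one$. These variables have density $\rho(t)=t^{m-1}e^{-t}/(m-1)!$. For positive $t\ne m$, define
\[\psi(t)=\frac{t\rho(t)}{|t-m|},\qquad\eta(t)=\frac t{(t-m)^2},\qquad T(t)=\begin{cases}\Pr[X_1>t]&t>m,\\ \Pr[X_1<t]&t<m.\end{cases}\]

\begin{lem}\label{lem:tail}
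We have $T(t)\le\psi(t)\le(1+\eta(t))T(t)$. The equation $\psi(u)=1/n$ has exactly two solutions $u_-<m<u_+$, and $\eta(u_\pm)\to0$ as $n\to\infty$, uniformly in $m$.
\end{lem}
\begin{proof}
Differentiation shows that $\psi$ and $\eta$ strictly decrease as $t$ moves away from $m$ in either direction, and that $|\psi'|=(1+\eta)\rho$. Also $\psi$ tends to $0$ at $0$ and at $\infty$, and to $\infty$ at $m$. This gives the two solutions, and integrating $|\psi'|$ over the tail beyond $t$ gives the inequalities.

Let $u=u_\pm$ and $y=1/\eta(u)$. From $\log(u/m)\ge1-m/u$ we get $u^me^{-u}\ge m^me^{-m}e^{-y}$. The bound $m!\le e\sqrt m(m/e)^m$ gives $m^me^{-m}/(m-1)!\ge\sqrt m/e$. Finally $|u-m|^2=yu\le y(m+|u-m|)$, so that $|u-m|\le y+\sqrt{ym}\le\sqrt m(y+\sqrt y)$. Together these show
\[\frac1n=\psi(u)\ge\frac{e^{-y-1}}{y+\sqrt y},\]
so $y\to\infty$ uniformly in $m$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:f} and \eqref{eq:F}]
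Let $m=m(n)$ be arbitrary, let $u$ be either $u_+$ or $u_-$, and put $s=1/(u-m)$ and $\eta=\eta(u)=us^2=o(1)$. If $u=u_+$, then $s^2\le\eta$ and so $s\to0$. If $u=u_-$ and $s<-2$, then $u>1/2$ and $\eta>2$. Thus in both cases $s\in[-2,1/4]$ for large $n$. Define
\[Y_i=s^{-1}\log(X_i/u),\qquad Y=\max_iY_i.\]
Then $ue^{sY}$ equals $\max_iX_i$ if $u=u_+$, and it equals $\min_iX_i$ if $u=u_-$.

Fix a real $z$ and let $t=ue^{sz}$. Then $t=u+usz+O_z(\eta)$, which implies
\[t-m=(u-m)(1+O_z(\eta)),\qquad t^me^{-t}=u^me^{-u}e^{-z+O_z(\eta)},\qquad\eta(t)=O_z(\eta).\]
In particular $t$ lies on the same side of $m$ as $u$ for large $n$, and Lemma~\ref{lem:tail} gives $n\Pr[Y_1>z]=nT(t)\to e^{-z}$. Hence $Y$ converges in distribution to a variable $\Lambda$ with $\Pr[\Lambda\le z]=\exp(-e^{-z})$.

We next bound the tails of $Y$. The density of $\log X_1$ is proportional to $\exp(my-e^y)$, so $Y_1$ has a log-concave density, and therefore its distribution and survival functions are log-concave. Thus $\log(n\Pr[Y_1>z])$ and $\log\Pr[Y\le-z]$ are concave functions of $z$, and they converge pointwise to $-z$ and $-e^z$. Comparing the first with its chord through $z=0,1$ and the second with its chord through $z=1,2$, we find for large $n$ that
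\[\Pr[Y>z]\le e^{-z/2}\quad(z\ge1),\qquad\Pr[Y\le-z]\le e^{-3z}\quad(z\ge2).\]

Let $\phi_s(y)=(e^{sy}-1)/s$, with $\phi_0(y)=y$. This is jointly continuous in $s$ and $y$, and $|\phi_s(y)|\le|y|\max\{e^{y/4},e^{-2y}\}$ for $s\in[-2,1/4]$. So the variables $\phi_s(Y)$ are uniformly integrable, as are the $\phi_s(\Lambda)$. By passing to subsequences along which $s$ converges, we get $\E[\phi_s(Y)]=\E[\phi_s(\Lambda)]+o(1)$. Since $\E[e^{s\Lambda}]=\Gamma(1-s)$, this says that
\[\E[ue^{sY}]=u\,\Gamma(1-s)+o(u|s|).\]
By \eqref{eq:exact}, the case $u=u_-$ is \eqref{eq:F}. For $u=u_+$ we have $\Gamma(1-s)=1+(\gamma+o(1))s$, which gives \eqref{eq:f}.
\end{proof}

\section{Proof of Proposition~\ref{prop:var}}\label{sec:var}
Let $W(d)=\Var(h(X(d)))$. We use a second moment version of Lemma~\ref{lem:grad}.

\begin{lem}\label{lem:W}
If $p$ is balanced for $\supp(d)$, then $W(d)-\sum_jp_jW(d-\del_j)=\sum_jp_jq_j(d)^2$.
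\end{lem}
\begin{proof}
Let $X=X(d)$ and $j\in\supp(d)$. Applying \eqref{eq:parts} to $\phi(t)=h(x+t\del_j)^2$ and averaging as before gives
\[\E[h(X)^2]-\E[h(X(d-\del_j))^2]=2\E[h(X)\,a_{\beta(X),j}].\]
By Lemma~\ref{lem:grad} we also have $\Phi(d)^2-\Phi(d-\del_j)^2=2\Phi(d)q_j(d)-q_j(d)^2$. Subtracting,
\[W(d)-W(d-\del_j)=2\E\big[(h(X)-\Phi(d))\,a_{\beta(X),j}\big]+q_j(d)^2.\]
Multiply by $p_j$ and sum over $j$. The expectations then sum to $0$, because $a_{\beta(X)}\cdot p$ is almost surely constant by Lemma~\ref{lem:balanced}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Let $d^t$ and $j_t$ be as in Section~\ref{sec:main}, and let $C_t$ be the payoff in round $t$. Given the past and $j_t$, the mean of $C_t$ is $q_{j_t}(d^t)$. So $C-\Phi(d)=\sum_t(C_t-q_{j_t}(d^t))$ is a sum of martingale differences, and
\[\Var(C)=\E[Q]-\E\Big[\sum_tq_{j_t}(d^t)^2\Big].\]
By Theorem~\ref{thm:exact}, Shuffler uses a balanced vector in every round. Lemma~\ref{lem:W} then shows that the last expectation telescopes to $W(d)$, proving the formula. When $A=I$ we have $Q=C$, which gives the stated special case.

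Rock, Paper, Scissors is the case $k=1$ of Corollary~\ref{cor:examples}(ii). For $|S|=3$ the only balanced vector is uniform, and for $S=\{i,i+1\}$ the vector $(2/3,1/3)$ is balanced, so Lemma~\ref{lem:unique} applies at every deck. On two consecutive columns the rows are $(0,1),(-1,0),(1,-1)$, which are affinely independent. So when $|S|\ge2$ the mean row on $S$ determines Guesser's distribution, and when $|S|=1$ Guesser must play the winning move. This proves uniqueness.

Now let $d=m\one$, and let $\tau$ be the number of rounds which begin with all three types present. Shuffler picks uniformly in these rounds, so each is a draw with probability $1/3$. A minimizing Guesser in the card game would be right with probability $1/3$ in exactly these rounds, so $\E[\tau]=3F(m\one)=3m-O(\sqrt m)$ by Corollary~\ref{cor:gauss}. It follows that $\E[Q]=2m+O(\sqrt m)$.

Since the rows sum to $0$, we have $h(X)=\sqrt m\,h((X-m\one)/\sqrt m)$. The central limit theorem and the boundedness of fourth moments give $W(m\one)\sim m\Var(h(Z))$. The rows are three vectors of length $\sqrt2$ at angles of $2\pi/3$ in a plane. So, as in \cite{J}, $h(Z)$ is distributed as $\sqrt2P\cos\Theta$, where $P$ is the length of a standard normal vector in the plane and $\Theta$ is independent and uniform on $[0,\pi/3]$. This gives $\E[h(Z)]=\frac{3\sqrt3}{2\sqrt\pi}$ and $\E[h(Z)^2]=2+\frac{3\sqrt3}{2\pi}$, and therefore
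\[\frac{\Var(C)}m\to2-\Var(h(Z))=\frac{27-6\sqrt3}{4\pi}.\qedhere\]
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
\textbf{The Additive Constant.} The constant $K$ in Theorem~\ref{thm:main} depends on the number $\ep$ from Lemma~\ref{lem:ties}, which can be very small. Unless Theorem~\ref{thm:exact} applies, our bound may therefore say little when the matrix grows with the deck.

\begin{quest}
If $A$ is an $r\times n$ matrix with entries in $\{-1,0,1\}$, is $\sup_d(V_A(d)-\Phi_A(d))$ bounded by a polynomial in $r$ and $n$?
\end{quest}

\textbf{Tournaments.} By \cite{SSZ}, almost no Eulerian tournament admits an oblivious optimal strategy, while Corollary~\ref{cor:examples} provides one such tournament of every odd order. Theorem~\ref{thm:exact} reduces their classification to a problem about submatrices of skew adjacency matrices.

\begin{quest}
Which Eulerian tournaments satisfy condition (c) of Theorem~\ref{thm:exact}?
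\end{quest}

\textbf{Restrictions on Guesser.} The gamma strategy requires that Guesser knows the remaining deck and may use each row arbitrarily often. We therefore do not resolve the questions in \cite{S} about partial feedback, or about a Guesser who may name each type at most $k$ times. It would be interesting to find a substitute for $\Phi_A$ in either setting.

\end{document}
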